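\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Non-empty cross-intersecting families\\ on a ground set of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families $\cF_1\subseteq\binom{[n]}{k_1},\dots,\cF_r\subseteq\binom{[n]}{k_r}$ are cross-intersecting if any two sets taken from two different families meet. For $k_1\geq\dots\geq k_r$, the maximum of $\sum_{i=1}^r|\cF_i|$ over non-empty cross-intersecting families was known when $n\geq k_1+k_2$ and when $k_1+k_3\leq n<k_1+k_2$. This paper determines it for every $n$, answering a question of Huang and Peng. More generally, we find the maximum of $\sum_{i=1}^r c_i|\cF_i|$ for all $n$ and all positive weights $c_i$, and we characterize the extremal families. We also solve the weighted problem for non-uniform families with arbitrary sets of allowed sizes, again for every $n$.
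\end{abstract}

\noindent{\bf Keywords}: intersecting family; non-empty cross-intersecting family; lexicographic order

\section{Introduction}

For integers $a$ and $b$ let $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$, and let $\binom{[n]}{k}$ be the collection of $k$-element subsets of $[n]$. For a non-empty set $S\subseteq[n]$ put
$$\cP_S^{(k)}=\left\{F\in\binom{[n]}{k}:S\subseteq F\right\}\quad\text{and}\quad\cR_S^{(k)}=\left\{F\in\binom{[n]}{k}:F\cap S\neq\emptyset\right\}.$$
When $S=[s]$ we write $\cP_s^{(k)}$ and $\cR_s^{(k)}$. The family $\cP_{\{x\}}^{(k)}=\cR_{\{x\}}^{(k)}$ is the {\em star} with centre $x$. The {\em dual} of $\cA\subseteq\binom{[n]}{k}$ is $\cA^*=\{B\in\binom{[n]}{n-k}:[n]\setminus B\notin\cA\}$.

By the theorem of Erd\H{o}s, Ko and Rado \cite{EKR}, if $n\geq2k$, then no family of pairwise intersecting $k$-subsets of $[n]$ is larger than a star. We are concerned with the analogous question for several families. Call $\cF_1,\dots,\cF_r$ {\em cross-intersecting} if $F\cap F'\neq\emptyset$ whenever $F\in\cF_i$, $F'\in\cF_j$ and $i\neq j$, and {\em non-empty} if each of them has a member. The largest total size of two such families was found by Hilton and Milner \cite{HM} for equal uniformities, and by Frankl and Tokushige in general.

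\begin{Theorem}{\rm\cite{FT}}
Let $k\geq l\geq1$ and $n\geq k+l$. Non-empty cross-intersecting families $\cF_1\subseteq\binom{[n]}{k}$ and $\cF_2\subseteq\binom{[n]}{l}$ satisfy $|\cF_1|+|\cF_2|\leq\binom nk-\binom{n-l}{k}+1$.
\end{Theorem}

Shi, Frankl and Qian \cite{SFQ} treated any number of families of one uniformity and asked what happens for different uniformities. Zhang and Feng gave the following answer, together with the extremal families.

\begin{Theorem}\label{thm:ZF}{\rm\cite{ZF}}
Let $r\geq2$, $k_1\geq\dots\geq k_r\geq1$ and $n\geq k_1+k_2$. Non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, satisfy
$$\sum_{i=1}^r|\cF_i|\leq\max\left\{\sum_{i=1}^r\binom{n-1}{k_i-1},\ \binom n{k_1}-\binom{n-k_r}{k_1}+\sum_{i=2}^r\binom{n-k_r}{k_i-k_r}\right\}.$$
\end{Theorem}

Theorem \ref{thm:ZF} was obtained independently by Huang, Peng and Wang (see the account in \cite{HP26}), and Huang and Peng \cite{HP} proved a weighted version. When $n<k_1+k_2$, some pairs of families are cross-intersecting automatically while others need not be. Huang and Peng \cite{HP} asked for the maximum in this mixed situation. They later settled the case in which exactly one pair is unconstrained.

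\begin{Theorem}\label{thm:HP}{\rm\cite{HP26}}
Let $r\geq3$, $k_1\geq\dots\geq k_r\geq1$ and $k_1+k_3\leq n<k_1+k_2$. Non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, satisfy
$$\sum_{i=1}^r|\cF_i|\leq\max\left\{\sum_{i=1}^r\binom{n-1}{k_i-1},\ \sum_{i=1}^2\left(\binom n{k_i}-\binom{n-k_r}{k_i}\right)+\sum_{i=3}^r\binom{n-k_r}{k_i-k_r}\right\}.$$
\end{Theorem}

As pointed out in \cite{HP26}, the natural range is $n\geq k_1+k_r$. Indeed, if $n<k_1+k_r$, then nothing restricts $\cF_1$, so $\cF_1=\binom{[n]}{k_1}$ in every extremal configuration and we may pass to $\cF_2,\dots,\cF_r$. A solution for $n\geq k_1+k_r$ is therefore a solution for every $n$. The paper \cite{HP26} refers to subsequent work on this range, which to our knowledge has not appeared.

In this paper we solve the problem in the whole range and with arbitrary weights. Let $r\geq2$, $k_1\geq\dots\geq k_r\geq1$ and $n\geq k_1+k_r$, and let $c_1,\dots,c_r$ be positive real numbers. For $j\in[r]$ put
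$$s_j=\min_{i\neq j}k_i,\quad I_j=\{i\in[r]\setminus\{j\}:k_i+k_j\leq n\},\quad J_j=[j]\setminus I_j,\quad K_j=[j+1,r]\setminus I_j,$$
$$W_j=\sum_{i\in I_j}c_i\binom{n-s_j}{k_i-s_j}+\sum_{i\in J_j}c_i\left(\binom n{k_i}-\binom{n-s_j}{k_i}\right)+\sum_{i\in K_j}c_i\binom{n-1}{k_i-1}.$$
Also put $I_0=J_0=\emptyset$, $K_0=[r]$ and $W_0=\sum_{i=1}^rc_i\binom{n-1}{k_i-1}$.

One more notion is needed for the case of equality. Given families $\cF_1,\dots,\cF_r$, we call $C\subseteq[r]$ a {\em balanced block} if there are a partition of $C$ into non-empty sets $C'$ and $C''$, an integer $l$ and a family $\cG\subseteq\binom{[n]}{l}$ such that $\cF_i=\cG$ for $i\in C'$, $\cF_i=\cG^*$ for $i\in C''$, and
\begin{equation}\label{eq:balanced}
\left(\sum_{i\in C'}c_i-\sum_{i\in C''}c_i\right)\left(|\cG|-\binom{n-1}{l-1}\right)=0.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $r\geq2$, $k_1\geq\dots\geq k_r\geq1$, $n\geq k_1+k_r$ and $c_1,\dots,c_r>0$. Non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, satisfy
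$$\sum_{i=1}^rc_i|\cF_i|\leq\max\{W_0,W_1,\dots,W_r\},$$
and the bound is attained. Equality holds if and only if, for some $j\in[0,r]$ with $W_j$ maximum, both of the following hold:
\begin{enumerate}
\item[$(1)$] if $j\geq1$, there is $S\in\binom{[n]}{s_j}$ with $\cF_i=\cP_S^{(k_i)}$ for $i\in I_j$ and $\cF_i=\cR_S^{(k_i)}$ for $i\in J_j$;
\item[$(2)$] $K_j$ is a disjoint union of balanced blocks $($possibly none$)$ and of a set $($possibly empty$)$ of indices whose families are stars with a common centre.
\end{enumerate}
\end{Theorem}

Balanced blocks can occur only if two of the $k_i$ add up to $n$. For the ordinary sum, fewer candidates are needed.

\begin{Theorem}\label{thm:sum}
Let $r\geq2$, $k_1\geq\dots\geq k_r\geq1$ and $n\geq k_1+k_r$. Put $k_0=n$, and let $q$ be the largest $j\in[r]$ with $k_{j-1}+k_j>n$. The maximum of $\sum_{i=1}^r|\cF_i|$ over non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, equals
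$$\max_{0\leq j\leq q}\Bigg\{\sum_{i=1}^{j}\left(\binom n{k_i}-\binom{n-k_r}{k_i}\right)+\sum_{\substack{i>j\\k_i+k_j>n}}\binom{n-1}{k_i-1}+\sum_{\substack{i>j\\k_i+k_j\leq n}}\binom{n-k_r}{k_i-k_r}\Bigg\}.$$
\end{Theorem}

The case $q=1$ is Theorem \ref{thm:ZF}. In the range of Theorem \ref{thm:HP} we have $q=2$, and the term $j=1$ is at most the term $j=2$. In general the terms with $0<j<q$ cannot be dropped; an example is given in Section \ref{sec:remarks}.

Our last theorem concerns non-uniform families. For $L\subseteq[n]$ let $\binom{[n]}{L}=\bigcup_{l\in L}\binom{[n]}{l}$. Borg and Feghali \cite{BF} found the largest total size of two non-empty cross-intersecting families of sets of bounded size. Jia, Xiang, Xiao and Zhang \cite{JXXZ} did so for families $\cF_i\subseteq\binom{[n]}{L_i}$, $i\in[r]$, when $n$ is at least the sum of the two largest of the numbers $\max L_i$. We remove this condition and allow weights. For $s,a,b\in[n]$ let $\cQ_s(a,b)$ consist of all $F\subseteq[n]$ such that
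$$[s]\subseteq F,\qquad\text{or}\qquad1\in F\text{ and }|F|>n-a,\qquad\text{or}\qquad F\cap[s]\neq\emptyset\text{ and }|F|\geq b.$$

\begin{Theorem}\label{thm:nonuniform}
Let $r\geq2$. For $i\in[r]$ let $\emptyset\neq L_i\subseteq[n]$, let $k_i=\max L_i$, and let $c_i$ be a positive function on $L_i$. Assume that $k_1\geq\dots\geq k_r$. For $j\in[r]$, $s\in\{k_{r-1},k_r\}$ and $1\leq a\leq b\leq n$ with $a+b>n$, the families
\begin{equation}\label{eq:Q}
\cF_j=\cQ_s(b,a)\cap\binom{[n]}{L_j},\qquad\cF_i=\cQ_s(a,b)\cap\binom{[n]}{L_i}\quad(i\neq j)
\end{equation}
are cross-intersecting. For some choice of $j,s,a,b$ they are non-empty and maximize $\sum_{i=1}^r\sum_{F\in\cF_i}c_i(|F|)$ over all non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{L_i}$, $i\in[r]$.
\end{Theorem}

All three theorems rest on Lemma \ref{lem:round}. It rounds all the families at once to families of the form $\cP_s^{(k)}$ or $\cR_s^{(k)}$, keeping each size on average and keeping every cross-intersecting pair cross-intersecting.

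\section{Preliminaries}

In this section all uniformities lie in $[n-1]$. In the lexicographic order on $\binom{[n]}{k}$, a set $A$ precedes a set $B$ if the least element of their symmetric difference lies in $A$. An initial segment of this order is called {\em $L$-initial}, and $\cA_L$ denotes the $L$-initial family with the same uniformity and size as $\cA$. We quote two known results. The first is Hilton's form of the Kruskal--Katona theorem \cite{Katona,Kruskal}.

\begin{Theorem}\label{thm:Hilton}{\rm\cite{Hilton}}
For any cross-intersecting $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{l}$, the families $\cA_L$ and $\cB_L$ are cross-intersecting.
\end{Theorem}

The second goes back to F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mors}, and is a special case of \cite[Proposition 2.3]{SFQ}. It is used only for the extremal families.

\begin{Lemma}\label{lem:FGM}{\rm\cite{FG,Mors,SFQ}}
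Let $n>k+l$, and let $\cA\subseteq\binom{[n]}{k}$ have $\binom{n-1}{k-1}$ members. Then at least $\binom{n-1}{l}$ sets in $\binom{[n]}{l}$ are disjoint from some member of $\cA$, with equality only if $\cA$ is a star.
\end{Lemma}

The families in the chain
\begin{equation}\label{eq:chain}
\emptyset=\cP_n^{(k)}\subseteq\dots\subseteq\cP_2^{(k)}\subsetneq\cP_1^{(k)}=\cR_1^{(k)}\subsetneq\cR_2^{(k)}\subseteq\dots\subseteq\cR_n^{(k)}=\binom{[n]}{k}
\end{equation}
are $L$-initial. Duality is an inclusion-reversing involution with $|\cA^*|=\binom nk-|\cA|$ and $(\cR_S^{(k)})^*=\cP_S^{(n-k)}$. It preserves $L$-initial families, because complementation reverses the lexicographic order.

For $\cA\subseteq\binom{[n]}{k}$ and $m\geq k$, let $\nabla_m\cA$ be the family of $m$-subsets of $[n]$ containing a member of $\cA$. If $\cA$ is $L$-initial, then an $m$-set lies in $\nabla_m\cA$ exactly when its $k$ smallest elements form a member of $\cA$, so $\nabla_m\cA$ is $L$-initial too. For $\cB\subseteq\binom{[n]}{l}$ with $k+l\leq n$, the definitions give
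\begin{equation}\label{eq:dual}
\cA\text{ and }\cB\text{ are cross-intersecting}\iff\nabla_{n-l}\cA\subseteq\cB^*.
\end{equation}
We call $\cA\subseteq\binom{[n]}{k}$ {\em large} if $|\cA|>\binom{n-1}{k-1}$. An $L$-initial family that is not large lies in $\cP_1^{(k)}$.

\begin{Lemma}\label{lem:basic}
Let $k+l\leq n$, and let $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{l}$ be cross-intersecting.
\begin{enumerate}
\item[$(1)$] If $\cB\supseteq\cR_S^{(l)}$, then $\cA\subseteq\cP_S^{(k)}$.
\item[$(2)$] At most one of $\cA$ and $\cB$ is large.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $A\in\cA$ and $x\in S\setminus A$, then some $l$-subset of $[n]\setminus A$ contains $x$ and so lies in $\cR_S^{(l)}$. This proves (1). If $\cB$ is large, then $\cB_L\supseteq\cR_1^{(l)}$, and so $\cA_L\subseteq\cP_1^{(k)}$ by Theorem \ref{thm:Hilton} and (1).
\end{proof}

Let $1\leq s<s'\leq n$ and $s\leq k\leq n-1$. Then $\cP_s^{(k)}\setminus\cP_{s'}^{(k)}$ is not empty, and for $\cA\subseteq\binom{[n]}{k}$ we set
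$$d_{s,s'}(\cA)=\frac{|\cA\cap(\cP_s^{(k)}\setminus\cP_{s'}^{(k)})|}{|\cP_s^{(k)}\setminus\cP_{s'}^{(k)}|}.$$
After complementation, the weak inequality in the next lemma is an instance of the normalized matching property of the poset of sets meeting a fixed set (see Griggs \cite{Griggs}). We give a direct proof, which also yields the strict inequality. Biregular bipartite graphs are used in a similar way in \cite{KZ,ZF}.

\begin{Lemma}\label{lem:density}
Let $1\leq s<s'\leq n$ and $s\leq k<m\leq n-1$. If $\cA\subseteq\binom{[n]}{k}$ is $L$-initial, then $d_{s,s'}(\nabla_m\cA)\geq d_{s,s'}(\cA)$. The inequality is strict when $0<d_{s,s'}(\cA)<1$.
\end{Lemma}

\begin{proof}
By iteration it suffices to treat $m=k+1$. We may assume that $\cA\neq\emptyset$, so that $[k]\in\cA$. Let $H=[s,\min\{s'-1,k+1\}]$. For $l\in\{k,k+1\}$, the family $\cP_s^{(l)}\setminus\cP_{s'}^{(l)}$ is the disjoint union of the families
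$$\cE_h^{(l)}=\left\{[h]\cup X:X\in\binom{[h+2,n]}{l-h}\right\},\qquad h\in H,$$
where $\cE_{k+1}^{(k)}=\emptyset$. Their sizes are
$$e_h:=|\cE_h^{(k+1)}|=\binom{n-h-1}{k+1-h}>0\qquad\text{and}\qquad|\cE_h^{(k)}|=\frac{k+1-h}{n-k-1}\,e_h.$$
For $h\leq k$ let $x_h$ be the proportion of $\cE_h^{(k)}$ that lies in $\cA$, and put $x_{k+1}=1$. All of $\cE_{h+1}^{(k)}$ precedes all of $\cE_h^{(k)}$, so $x_h$ is non-decreasing in $h$.

Let $y_h$ be the proportion of $\cE_h^{(k+1)}$ that lies in $\nabla_{k+1}\cA$. For $h\leq k$, the inclusion graph between $\cE_h^{(k)}$ and $\cE_h^{(k+1)}$ is biregular and connected. Counting its edges gives $y_h\geq x_h$, with strict inequality if $0<x_h<1$. If $k+1\in H$, then $y_{k+1}=1$ because $[k]\in\cA$. Summing over $h\in H$, we obtain
$$d_{s,s'}(\cA)=\frac{\sum(k+1-h)e_hx_h}{\sum(k+1-h)e_h}\leq\frac{\sum e_hx_h}{\sum e_h}\leq\frac{\sum e_hy_h}{\sum e_h}=d_{s,s'}(\nabla_{k+1}\cA).$$
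Here the first inequality, after clearing denominators, reads $\sum_{h<h'}e_he_{h'}(h'-h)(x_{h'}-x_h)\geq0$. It is strict unless $x_h=d_{s,s'}(\cA)$ for all $h\in H$. If this common value lies in $(0,1)$, then $y_s>x_s$ and the second inequality is strict.
\end{proof}

We now define the rounding. It uses one threshold for all families, a familiar device from linear programming. Fix a set $T$ with $\{1,n\}\subseteq T\subseteq[n]$, and call the families $\cP_s^{(k)}$ and $\cR_s^{(k)}$ with $s\in T$ {\em standard}. For an $L$-initial family $\cA\subseteq\binom{[n]}{k}$ and a real number $u\in(0,1)$, define a standard family $\cA[u]$ as follows.
\begin{itemize}
\item If $\cA$ is standard, let $\cA[u]=\cA$.
\item If $\cA$ is neither standard nor large, there is a unique pair $s<s'$ of consecutive elements of $T$ with $\cP_{s'}^{(k)}\subsetneq\cA\subsetneq\cP_s^{(k)}$. Let $\cA[u]=\cP_s^{(k)}$ if $u<d_{s,s'}(\cA)$, and $\cA[u]=\cP_{s'}^{(k)}$ otherwise.
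\item If $\cA$ is large, then $\cA^*$ is not large, and we let $\cA[u]=(\cA^*[u])^*$. For standard $\cA$ this agrees with the first rule.
\end{itemize}

\begin{Lemma}\label{lem:round}
Let $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{l}$ be $L$-initial.
\begin{enumerate}
\item[$(1)$] $\int_0^1|\cA[u]|\,du=|\cA|$.
\item[$(2)$] A standard family contained in $\cA$ is contained in every $\cA[u]$, and a standard family containing $\cA$ contains every $\cA[u]$.
\item[$(3)$] If $\cA$ and $\cB$ are cross-intersecting, then so are $\cA[u]$ and $\cB[u]$ for every $u\in(0,1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (1) and (2) follow from the definition when $\cA$ is not large, and then by duality when it is.

Part (3) is trivial if $k+l>n$. If neither family is large, then by (2) all members of $\cA[u]$ and $\cB[u]$ contain $1$. By Lemma \ref{lem:basic} (2) we may thus assume that $k+l\leq n$, that $\cB$ is large and that $\cA$ is not. Put $m=n-l$ and $\cC=\cB^*$. By \eqref{eq:dual} we have $\nabla_m\cA\subseteq\cC$, and we must show that $\nabla_m(\cA[u])\subseteq\cC[u]$. We may assume that $\cA[u]\neq\emptyset$. Then $\cA[u]=\cP_s^{(k)}$ with $s\in T$ and $s\leq k$, and $\nabla_m(\cA[u])=\cP_s^{(m)}$.

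If $\cA[u]\subseteq\cA$, then $\cP_s^{(m)}\subseteq\cC$ and (2) applies. Otherwise $u<d_{s,s'}(\cA)$, where $s'$ is the successor of $s$ in $T$. We have $d_{s,s'}(\cA)\leq d_{s,s'}(\cC)$, by Lemma \ref{lem:density} if $k<m$ and by inclusion if $k=m$. If $d_{s,s'}(\cC)=1$, then $\cP_s^{(m)}\subseteq\cC$ since $\cC$ is $L$-initial, and (2) applies again. If not, then $u<d_{s,s'}(\cC)<1$, so $\cP_{s'}^{(m)}\subsetneq\cC\subsetneq\cP_s^{(m)}$ and $\cC[u]=\cP_s^{(m)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section and the next, a {\em system} is a tuple of non-empty cross-intersecting families $\cF_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$. Its {\em weight} is $\sum_ic_i|\cF_i|$, and it is {\em optimal} if no system has greater weight. Two indices $i,j\in[r]$ are {\em neighbours} if $i\neq j$ and $k_i+k_j\leq n$. Thus $I_j$ is the set of neighbours of $j$, and only neighbours restrict each other. Since $n\geq k_1+k_r$, all $k_i$ lie in $[n-1]$, and $r$ is a neighbour of every other index.

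For $j\in[0,r]$, let $\cS_j$ be the tuple whose $i$-th family is
$$\cP_{s_j}^{(k_i)}\ \text{ for }i\in I_j,\qquad\cR_{s_j}^{(k_i)}\ \text{ for }i\in J_j,\qquad\cP_1^{(k_i)}\ \text{ for }i\in K_j.$$

\begin{Lemma}\label{lem:construction}
For every $j\in[0,r]$, $\cS_j$ is a system of weight $W_j$.
\end{Lemma}

\begin{proof}
The families are non-empty because $s_j\leq k_i$ for $i\in I_j$, and their sizes are those in the definition of $W_j$. All sets in the families indexed by $I_j\cup K_j$ contain $1$. Let $i\in J_j$ and let $i'$ be a neighbour of $i$. Then $i'\neq j$ because $i\notin I_j$, and $k_{i'}+k_j\leq k_{i'}+k_i\leq n$ because $i\leq j$. Hence $i'\in I_j$, and so the $i$-th and $i'$-th families are cross-intersecting.
\end{proof}

\begin{Lemma}\label{lem:stars}
Let $(\cF_1,\dots,\cF_r)$ be a system, and let $\emptyset\neq K\subseteq[r]$. Suppose that every $i\in K$ has a neighbour in $K$ and satisfies $|\cF_i|=\binom{n-1}{k_i-1}$. Then $K$ is a balanced block, or the families $\cF_i$, $i\in K$, are stars with a common centre.
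\end{Lemma}

\begin{proof}
Let $p=\max K$. As $k_p$ is the least uniformity in $K$, every $i\in K\setminus\{p\}$ is a neighbour of $p$. Suppose that $k_i+k_p<n$ for one such $i$. At most $\binom n{k_i}-|\cF_i|=\binom{n-1}{k_i}$ sets of size $k_i$ are disjoint from a member of $\cF_p$, so $\cF_p$ is a star by Lemma \ref{lem:FGM}. By Lemma \ref{lem:basic} (1) and the assumption on the sizes, all families indexed by $K$ are stars with the same centre.

Otherwise $k_i=n-k_p$ for all $i\in K\setminus\{p\}$. For these $i$ we have $\cF_i\subseteq\cF_p^*$ by \eqref{eq:dual}, and the two sides have equal size. So $K$ is a balanced block with $C'=\{p\}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The left side of \eqref{eq:balanced} is the weight of the families in the block minus the weight of stars of the same uniformities. Hence a system satisfying (1) and (2) has weight $W_j$. In view of Lemma \ref{lem:construction}, it remains to prove that every optimal system $(\cF_1,\dots,\cF_r)$ satisfies (1) and (2) for some $j\in[0,r]$.

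Let $B=\{i\in[r]:\cF_i\text{ is large}\}$. If $B=\emptyset$, comparison with $\cS_0$ gives $|\cF_i|=\binom{n-1}{k_i-1}$ for all $i$. Then Lemma \ref{lem:stars} with $K=[r]$ shows that we can take $j=0$.

Assume that $B\neq\emptyset$, and put $\cA_i=(\cF_i)_L$. By Theorem \ref{thm:Hilton}, $(\cA_1,\dots,\cA_r)$ is an optimal system. By Lemma \ref{lem:basic} (2), no two elements of $B$ are neighbours, so either $B=\{r\}$ or $r\notin B$. Let $i_0=r-1$ in the first case and $i_0=r$ in the second, and let $s=k_{i_0}$. Then $s\leq k_i$ for all $i\notin B$. Moreover, for every $j\in B$ we have $s_j=s$ and $i_0\in I_j$.

Since $[s]\in\cA_{i_0}$, we have $\cA_i\subseteq\cR_s^{(k_i)}$ for $i\in B$, which forces $s\geq2$. The same inclusion holds for $i\notin B$ by \eqref{eq:chain}. So a set containing $[s]$ meets every member of every family, and optimality gives
$$\cP_s^{(k_i)}\subseteq\cA_i\subseteq\cR_s^{(k_i)}\qquad\text{for all }i\in[r].$$
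Put $\theta_i=d_{1,s}(\cA_i)$ for $i\notin B$ and $\theta_i=d_{1,s}(\cA_i^*)$ for $i\in B$. Rounding with $T=\{1,s,n\}$ gives
\begin{equation}\label{eq:rounded}
\cA_i[u]=\begin{cases}
\cP_1^{(k_i)},&\text{if }\theta_i>u;\\
\cP_s^{(k_i)},&\text{if }\theta_i\leq u\text{ and }i\notin B;\\
\cR_s^{(k_i)},&\text{if }\theta_i\leq u\text{ and }i\in B.
\end{cases}
\end{equation}
These families are non-empty, so by Lemma \ref{lem:round} they form a system for each $u\in(0,1)$, and the average weight of these systems is the optimal weight. Each system that occurs does so for all $u$ in an interval of positive length. Hence \eqref{eq:rounded} is an optimal system for {\em every} $u\in(0,1)$.

Let $j(u)$ be the largest $i\in B$ with $\theta_i\leq u$, and let $j(u)=0$ if there is none.

\begin{Claim}\label{clm:1}
For $u\in(0,1)$ and $j=j(u)$,
$$I_j=\{i\notin B:\theta_i\leq u\},\qquad J_j=\{i\in B:\theta_i\leq u\},\qquad K_j=\{i:\theta_i>u\}.$$
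\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:1}}]
Each $\cA_i[u]$ is contained in the $i$-th family of $\cS_j$. For $i\in K_j$ this follows from $i>j$, and for $i\in J_j$ from \eqref{eq:chain}. For $i\in I_j$ it follows from Lemma \ref{lem:basic} (1), since $\cA_j[u]=\cR_s^{(k_j)}$. By optimality the system \eqref{eq:rounded} equals $\cS_j$. As $s\geq2$, the three families in \eqref{eq:rounded} are distinct, and the claim follows.
\end{proof}

\begin{Claim}\label{clm:2}
Every $i$ with $\theta_i>0$ has a neighbour $i'$ with $\theta_{i'}\geq\theta_i$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:2}}]
Otherwise choose $u\in(0,1)$ such that $\theta_{i'}\leq u<\theta_i$ for all neighbours $i'$ of $i$. Then $\cA_i[u]=\cP_1^{(k_i)}$. By Lemma \ref{lem:basic} (1), no neighbour $i'$ has $\cA_{i'}[u]=\cR_s^{(k_{i'})}$, so all of them have $\cA_{i'}[u]=\cP_s^{(k_{i'})}$. We can therefore replace $\cA_i[u]$ by the larger family $\cR_s^{(k_i)}$, contrary to optimality.
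\end{proof}

We now return to the families $\cF_i$ and examine them according to the value of $\theta_i$. Fix $u\in(0,1)$ smaller than every positive $\theta_i$, and let $j=j(u)$. By Claim \ref{clm:1}, $I_j\cup J_j=\{i:\theta_i=0\}$ and $K_j=\{i:\theta_i>0\}$.

\medskip
\noindent\underline{{\bf Case 1} $\theta_i=0$.} Such indices exist only if $j\geq1$. In that case $|\cF_i|=|\cP_s^{(k_i)}|$ for $i\in I_j$ and $|\cF_i|=|\cR_s^{(k_i)}|$ for $i\in J_j$. Since $i_0\in I_j$, we have $\cF_{i_0}=\{S\}$ for an $s$-set $S$. For $i\in J_j$ it follows that $\cF_i\subseteq\cR_S^{(k_i)}$, and the sizes force equality. In particular $\cF_j=\cR_S^{(k_j)}$, so Lemma \ref{lem:basic} (1) and the sizes give $\cF_i=\cP_S^{(k_i)}$ for $i\in I_j$. This proves (1).

\medskip
\noindent\underline{{\bf Case 2} $\theta_i=1$.} Here $|\cF_i|=\binom{n-1}{k_i-1}$. By Claim \ref{clm:2}, Lemma \ref{lem:stars} applies to the set of all such indices, provided it is non-empty. So this set is a balanced block, or its families are stars with a common centre.

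\medskip
\noindent\underline{{\bf Case 3} $0<\theta_i<1$.} Let $\theta\in(0,1)$ be one of the values $\theta_i$, and put
$$C'=\{i\notin B:\theta_i=\theta\},\qquad C''=\{i\in B:\theta_i=\theta\}.$$
We show that $C'\cup C''$ is a balanced block. If $i\notin B$ and $i'\in B$ are neighbours, then \eqref{eq:dual} and Lemma \ref{lem:density} give
\begin{equation}\label{eq:mono}
\theta_i\leq\theta_{i'},\qquad\text{and}\qquad\theta_i=\theta_{i'}=\theta\ \text{ implies }\ k_i+k_{i'}=n.
\end{equation}
By Claim \ref{clm:1}, every $i\in C'$ is a neighbour of the index $p=j(\theta)$, which lies in $B$ and has $\theta_p\leq\theta$. By \eqref{eq:mono}, $p\in C''$ and $k_i=n-k_p$. By Claim \ref{clm:2}, every $i'\in C''$ has a neighbour $i$ with $\theta_i\geq\theta$. This neighbour is not in $B$, so by \eqref{eq:mono} it lies in $C'$ and $k_{i'}=n-k_i$. Thus $C'$ and $C''$ are both non-empty, and for some $l$ the uniformity is $l$ on $C'$ and $n-l$ on $C''$.

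Let $D=|\cP_1^{(l)}\setminus\cP_s^{(l)}|>0$. For $i\in C'$ and $i'\in C''$ we have $\cF_i\subseteq\cF_{i'}^*$ by \eqref{eq:dual}. Both sides have $|\cP_s^{(l)}|+\theta D$ members, so they are equal. Finally, when the threshold in \eqref{eq:rounded} passes $\theta$, the weight of the system changes by $(\sum_{i\in C''}c_i-\sum_{i\in C'}c_i)D$. All these systems are optimal, so the change is zero and \eqref{eq:balanced} holds.

\medskip
Cases 2 and 3 together prove (2).
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}

We apply Theorem \ref{thm:main} with $c_1=\dots=c_r=1$ and discard the candidates with $j>q$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:sum}}]
Since $k_{r-1}+k_r\leq n$, we have $q<r$. For $1\leq j\leq q$ we have $J_j=[j]$ and $s_j=k_r$. So the expressions in the theorem are $W_0,\dots,W_q$, and it suffices to bound each $W_j$ with $j>q$ by one of them.

Let $j>q$. Then $k_{j-1}+k_j\leq n$, so the least neighbour $p$ of $j$ satisfies $p<j$, and
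$$I_j=[p,r]\setminus\{j\},\qquad J_j=[p-1]\cup\{j\},\qquad K_j=\emptyset.$$
Also $k_{p-1}+k_p\geq k_{p-1}+k_j>n$, so $p\leq q$.

\medskip
\noindent\underline{{\bf Case 1} $k_p=k_j$.} Then $s_j=k_r$, and $\cS_j$ arises from $\cS_p$ by exchanging the $p$-th and $j$-th families. Hence $W_j=W_p$.

\medskip
\noindent\underline{{\bf Case 2} $k_p>k_j$.} Put $s=s_j$. We compare $\cS_j$ with $\cS_{p-1}$. If $p\geq2$, then $j$ is not a neighbour of $1$, so $j\neq r$ and $s=k_r=s_{p-1}$. Whether or not $p\geq2$, the $p$-th and $j$-th families of $\cS_{p-1}$ are stars, and each of its other families contains the corresponding family of $\cS_j$. Writing $\varphi(l)=\binom{n-1}{l}-\binom{n-s}{l}$, we get
$$W_{p-1}-W_j\geq\left(|\cP_1^{(k_p)}|-|\cP_s^{(k_p)}|\right)-\left(|\cR_s^{(k_j)}|-|\cP_1^{(k_j)}|\right)=\varphi(n-k_p)-\varphi(k_j).$$
The ratio $\varphi(l)/\binom{n-1}{l}$ is the probability that a random $l$-subset of $[2,n]$ meets $[2,s]$, so it is non-decreasing in $l$. Moreover $k_j\leq n-k_p\leq n-1-k_j$, which gives $\binom{n-1}{n-k_p}\geq\binom{n-1}{k_j}$. Hence $\varphi(n-k_p)\geq\varphi(k_j)$ and $W_j\leq W_{p-1}$.
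\end{proof}

\section{Proof of Theorem \ref{thm:nonuniform}}

For $l\in L_i$ we call $\cF_i\cap\binom{[n]}{l}$ the {\em layer of rank $l$} of $\cF_i$. We shall round all layers of all families at once.

\begin{proof}[{\bf Proof of Theorem \ref{thm:nonuniform}}]
Let $F\in\cQ_s(a,b)$ and $F'\in\cQ_s(b,a)$, where $a+b>n$. Both sets meet $[s]$, so they intersect if one of them contains $[s]$. They also intersect if both contain $1$. In every remaining case the definition gives $|F|+|F'|>n$. Thus $\cQ_s(a,b)$ and $\cQ_s(b,a)$ are cross-intersecting. For $a\leq b$ the first is contained in the second, so the families \eqref{eq:Q} are cross-intersecting.

Now let $\cF_1,\dots,\cF_r$ be non-empty cross-intersecting families of maximum weight. By Theorem \ref{thm:Hilton} we may assume that all layers are $L$-initial. By maximality $\cF_i$ contains every $k_i$-superset of each of its members, and hence $[k_i]\in\cF_i$. If no layer is large, then all members of all families contain $1$, and we can take $a=b=n$.

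Otherwise let $h$ be the least rank of a large layer, and let $\cF_p$ have a large layer of rank $h$. Choose $i_0\neq p$ with $k_{i_0}$ as small as possible, and put $s=k_{i_0}\in\{k_{r-1},k_r\}$. We check that every member of every family meets $[s]$. For $\cF_i$ with $i\neq i_0$ this holds because $[s]\in\cF_{i_0}$. In a layer of $\cF_{i_0}$ that is not large, all sets contain $1$. If $\cF_{i_0}$ has a large layer of rank $l$, then $s\geq l\geq h$, and $l+h>n$ by Lemma \ref{lem:basic} (2). So $l+s>n$, and every $l$-set meets $[s]$. By maximality it follows that each layer, of rank $l$ say, lies between $\cP_s^{(l)}$ and $\cR_s^{(l)}$.

Round all layers of rank less than $n$ with $T=\{1,s,n\}$ and a common threshold $u$, and keep the layers $\{[n]\}$. By Lemma \ref{lem:round}, for a suitable $u$ we obtain cross-intersecting families $\cG_1,\dots,\cG_r$ of at least the same weight, in which each layer of rank $l$ is $\cP_s^{(l)}$, $\cP_1^{(l)}$ or $\cR_s^{(l)}$. They are non-empty, since $\cG_p\supseteq\cP_1^{(h)}$ and $[k_i]\in\cG_i$ for $i\neq p$.

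Let $a$ be the least rank of a large layer in the new families, attained in $\cG_j$. If there is no large layer, let $a=n$ and let $j$ be arbitrary. Let $b$ be the least rank of a large layer in the families $\cG_i$ with $i\neq j$, and let $b=n$ if there is none. Then $a\leq b$, and $a+b>n$ by Lemma \ref{lem:basic} (2).

Take $F\in\cG_i$ with $i\neq j$. It meets $[s]$. If $|F|<b$, then $1\in F$. If $|F|\leq n-a$, then $\cG_j\supseteq\cR_s^{(a)}$, and so $[s]\subseteq F$ by Lemma \ref{lem:basic} (1). Hence $\cG_i\subseteq\cQ_s(a,b)$. Exchanging the roles of $a$ and $b$ gives $\cG_j\subseteq\cQ_s(b,a)$. Therefore the families \eqref{eq:Q} are non-empty and have maximum weight.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems \ref{thm:main} and \ref{thm:sum} remove the restrictions on $n$ from Theorems \ref{thm:ZF} and \ref{thm:HP}. If no two of the $k_i$ add up to $n$, then up to a permutation of $[n]$ the optimal systems are exactly the $\cS_j$ with $W_j$ maximum. Indeed, there are no balanced blocks. If $j\geq1$ and $K_j\neq\emptyset$, then $\cF_r=\{S\}$, and the centre of the stars lies in $S$ by Lemma \ref{lem:basic} (1).

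Outside the ranges of Theorems \ref{thm:ZF} and \ref{thm:HP}, an optimal system may need families of all three kinds. For instance, let $n=9$ and $(k_1,\dots,k_5)=(6,4,4,4,2)$, with all weights equal to $1$. Then $q=2$ and
$$(W_0,W_1,\dots,W_5)=(232,246,211,211,211,39).$$
So the maximum is $246$. Up to a permutation of $[9]$, it is attained only by $\cF_1=\cR_2^{(6)}$, $\cF_2=\cF_3=\cF_4=\cP_1^{(4)}$ and $\cF_5=\{\{1,2\}\}$.

Finally, Lemma \ref{lem:round} treats each pair of families separately. Suppose that $k_1,\dots,k_r\in[n-1]$, and that non-empty families $\cF_i\subseteq\binom{[n]}{k_i}$ are required to be cross-intersecting only along the edges of a given graph on $[r]$. Apply Theorem \ref{thm:Hilton} and round with $T=\{1,k_1,\dots,k_r,n\}$. No family becomes empty, because $\cP_{k_i}^{(k_i)}=\{[k_i]\}$ is standard. Hence, for every graph, each weighted sum of the sizes is maximized by families of the form $\cP_s^{(k_i)}$ or $\cR_s^{(k_i)}$, where $s\in T$ may depend on $i$.

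\begin{thebibliography}{99}

\bibitem{BF}
P.~Borg and C.~Feghali, The maximum sum of sizes of cross-intersecting families of subsets of a set, arXiv:2012.15356.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser., 12 (1961), 313--320.

\bibitem{FT}
P.~Frankl and N.~Tokushige, Some best possible inequalities concerning cross-intersecting families, J. Combin. Theory Ser. A, 61 (1992), 87--97.

\bibitem{FG}
Z.~F\"uredi and J.~R.~Griggs, Families of finite sets with minimum shadows, Combinatorica, 6 (1986), 355--363.

\bibitem{Griggs}
J.~R.~Griggs, Collections of subsets with the Sperner property, Trans. Amer. Math. Soc., 269 (1982), 575--591.

\bibitem{Hilton}
A.~J.~W.~Hilton, The Erd\H{o}s--Ko--Rado theorem with valency conditions, unpublished manuscript, 1976. (See also \cite[Theorem 2.1]{ZF}.)

\bibitem{HM}
A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser., 18 (1967), 369--384.

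\bibitem{HP}
Y.~Huang and Y.~Peng, Non-empty pairwise cross-intersecting families, arXiv:2306.03473.

\bibitem{HP26}
Y.~Huang and Y.~Peng, Complete characterization on maximum pairwise cross intersecting families (I), arXiv:2601.01929. See also: Mixed pairwise cross intersecting families (I), arXiv:2310.17859.

\bibitem{JXXZ}
Z.~Jia, Q.~Xiang, J.~Xiao, and H.~Zhang, Non-uniform cross-intersecting families, arXiv:2411.18426.

\bibitem{Katona}
G.~O.~H.~Katona, A theorem of finite sets, in: Theory of Graphs, Proc. Colloq. Tihany, Akad\'emiai Kiad\'o, 187--207, 1968.

\bibitem{Kruskal}
J.~B.~Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, University of California Press, 251--278, 1963.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov, Regular bipartite graphs and intersecting families, J. Combin. Theory Ser. A, 155 (2018), 180--189.

\bibitem{Mors}
M.~M\"ors, A generalization of a theorem of Kruskal, Graphs Combin., 1 (1985), 167--183.

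\bibitem{SFQ}
C.~Shi, P.~Frankl, and J.~Qian, On non-empty cross-intersecting families, Combinatorica, 42 (2022), 1513--1525.

\bibitem{ZF}
M.~Zhang and T.~Feng, A note on non-empty cross-intersecting families, arXiv:2306.04330.

\end{thebibliography}
\end{document}
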